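\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eq}{\approx}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{outline}{Outline of the paper}

\begin{document}

\begin{frontmatter}

\title{Deductive Interpolation in Lattice-Ordered Groups and Solvable Groups}
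\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a variety of lattice-ordered groups admits deductive interpolation if, and only if, it is abelian. In particular, the property fails for the variety of all lattice-ordered groups, and for every variety of integrally closed residuated lattices containing a non-abelian lattice-ordered group. Groups behave differently: the solvable varieties of exponent $n$ that admit deductive (equivalently, right uniform deductive) interpolation are shown to correspond one-to-one to the partial orders on the set of prime divisors of $n$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A celebrated theorem of L.~L.~Maksimova~\cite{Mak77} states that exactly eight varieties of Heyting algebras admit interpolation. For an arbitrary variety $\V$, the property in question, \emph{deductive interpolation}, asks that every consequence between equations factor through the shared variables:
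\[
\Sigma(\x,\y) \models_\V \ep(\y,\z) \ \Longrightarrow \ \Sigma \models_\V \Pi \text{ and } \Pi \models_\V \ep \text{ for some finite } \Pi(\y).
\]
Maksimova's proof, like most later classifications (see~\cite{Met25}), passes through the amalgamation property. Amalgamation always yields deductive interpolation, but the converse is guaranteed only when congruences extend from subalgebras~\cite{MMT14}. If they do not, a span without an amalgam need not tell us anything about interpolation.

The purpose of this paper is to classify the varieties with interpolation in two classical settings where congruences need not extend. Our main result is that \emph{a variety of lattice-ordered groups ($\ell$-groups) admits deductive interpolation if, and only if, it is abelian}. There are continuum many varieties of $\ell$-groups, and, to our knowledge, the question was open even for the variety of all $\ell$-groups. Our second result shows that groups do not share this rigidity: \emph{the solvable varieties of groups of exponent $n$ that admit deductive interpolation correspond to the partial orders on the prime divisors of $n$}. Only the discrete order gives an abelian variety.

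Our point of departure is the work of van Gool, Metcalfe, and Tsinakis~\cite{GMT17}, who carried uniform interpolation from intuitionistic logic~\cite{Pit92,GZ02} to arbitrary varieties. They showed that abelian $\ell$-groups admit right uniform deductive interpolation, and that groups admit deductive interpolation but not its uniform version. Our results also classify the varieties with right uniform deductive interpolation in both settings. The closest earlier work on $\ell$-groups concerns amalgamation. Pierce~\cite{Pie72} proved that abelian $\ell$-groups have this property and that $\ell$-groups do not. It was refuted for totally ordered groups by Glass, Saracino, and Wood~\cite{GSW84}, for many representable varieties by Powell and Tsinakis~\cite{PT89}, and for non-representable varieties by Gurchenkov; see~\cite{GLT15,FS24} for accounts of this literature. For the reason given above, these failures do not by themselves decide interpolation.

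A further motivation comes from substructural logic, where $\ell$-groups occur as residuated lattices. The main theorem rules out deductive interpolation for cancellative residuated lattices, GBL-algebras, GMV-algebras, and their semilinear subvarieties, among others. It also determines the varieties of $\ell$-groups in which free products preserve embeddings.

The key observation is that, for totally ordered groups, deductive interpolation provides amalgams \emph{up to infinitesimals}. These suffice to exclude free subgroups and the wreath product $\Z \wr \Z$, and also to construct one of the two in any non-abelian variety. Several ingredients have antecedents. Uniqueness of roots is an obstruction to amalgamation in~\cite{GSW84,PT89}. Our letter-by-letter construction of free subgroups is modelled on proofs that rich permutation groups satisfy no law, such as Ab\'ert's~\cite{Abe05}. Combining automorphisms induced in different extensions is a familiar device in the study of group amalgams, and the module construction in Section~\ref{sec:groups} is a form of Shmel'kin's embedding~\cite{Shm69}.

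\begin{outline}
Section~\ref{sec:prelim} recasts deductive interpolation in terms of equations with parameters and collects the required facts on $\ell$-groups. The classification for $\ell$-groups (Theorem~\ref{thm:main}) and its consequences occupy Section~\ref{sec:lgroups}. Section~\ref{sec:groups}, which is independent of Section~\ref{sec:lgroups}, contains the classification for solvable groups (Theorem~\ref{thm:groups}).
\end{outline}

\section{Consequence and order}\label{sec:prelim}

In Subsection~\ref{subsec:dip}, we give the form of deductive interpolation used in all our proofs. In Subsection~\ref{subsec:lg}, we fix notation for $\ell$-groups.

\subsection{Deductive interpolation}\label{subsec:dip}

Let $\V$ be a variety whose signature contains a constant. We write $\Sigma \models_\V \ep$ if every assignment in a member of $\V$ that satisfies the equations $\Sigma$ also satisfies $\ep$. This relation is finitary. The symbols $\x,\y,\z$ denote disjoint finite sets of variables.

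\begin{definition}
$\V$ admits \emph{deductive interpolation} if, whenever $\Sigma(\x,\y)$ is finite and $\Sigma \models_\V \ep(\y,\z)$, there is a finite $\Pi(\y)$ with $\Sigma \models_\V \Pi$ and $\Pi \models_\V \ep$. It admits \emph{right uniform deductive interpolation} if $\Pi$ can be chosen to depend only on $\Sigma$ and $\y$.
\end{definition}

The two properties coincide for locally finite varieties~\cite[Cor.~3.3]{GMT17}.

An \emph{algebra over} $B \in \V$ is an algebra $D \in \V$ together with a homomorphism $h \colon B \to D$. An equation $\ep(\ov a,\z)$ with parameters $\ov a$ in $B$ \emph{holds over} $B$ if $\ep(h\ov a,\ov d)$ is true for every such $D$ and all $\ov d$ in $D$. Equivalently, its two sides are equal in the coproduct $B[\z]$ of $B$ and the $\V$-free algebra on $\z$. The following lemma is well known (cf.~\cite{MMT14} and \cite[Prop.~2.10]{GMT17}).

\begin{lemma}\label{lem:transfer}
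The following are equivalent:
\begin{enumerate}
\item $\V$ admits deductive interpolation.
\item For all $A \le B \in \V$, every equation with parameters in $A$ that holds over $B$ holds over $A$; that is, $A[\z] \to B[\z]$ is always injective.
\item Condition (ii) holds for finitely generated $A$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $\ep(\ov a,\z)$ hold over $B$, where we may assume that the entries of $\ov a$ are distinct. Name the elements of $B$ by variables, using $\y$ for $\ov a$, and let $\Sigma$ be the positive diagram of $B$. Then $\Sigma \models_\V \ep(\y,\z)$. By finitarity and (i), there is an interpolant $\Pi(\y)$. The tuple $\ov a$ satisfies $\Pi$ in $A$, and hence so does its image in any algebra over $A$.

(ii) $\Rightarrow$ (iii) is trivial. For (iii) $\Rightarrow$ (i), let $B$ be presented by generators $\x,\y$ and relations $\Sigma$. The subalgebra $A$ generated by $\y$ is presented by the set $\Pi$ of all consequences of $\Sigma$ in the variables $\y$. If $\Sigma \models_\V \ep$, then $\ep$ holds over $B$, hence over $A$. So $\Pi \models_\V \ep$, and finitarity applies.
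\end{proof}

\subsection{Lattice-ordered groups}\label{subsec:lg}

The facts below may be found in~\cite{AF88,Gla99}. We write $a^g = g^{-1}ag$, $[a,g] = a^{-1}a^g$, and $|a| = a \lor a^{-1}$. Elements $a,b$ of an $\ell$-group are \emph{disjoint} if $|a| \land |b| = 1$; disjoint elements commute. The \emph{polar} $X^\perp$ of a set $X$ consists of the elements disjoint from all members of $X$. Polars are convex $\ell$-subgroups and form a Boolean algebra in which meet is intersection. An \emph{o-group} is a totally ordered group. An $\ell$-group is \emph{representable}, that is, a subdirect product of o-groups, if, and only if, all its polars are normal. The variety of abelian $\ell$-groups is contained in every non-trivial variety of $\ell$-groups.

In an o-group $G$, we write $a \ll b$ if $|a|^n < |b|$ for all $n \ge 1$. Non-trivial elements $a,b$ are \emph{equivalent}, written $a \sim b$, if neither $a \ll b$ nor $b \ll a$. For $a \ne 1$, let $G_a = \{x : x \ll a\}$, and let $\ov G_a$ be the convex subgroup generated by $a$.
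\begin{itemize}
\item[(O1)] The convex subgroups of $G$ form a chain. The set $G_a$ is a normal convex subgroup of $\ov G_a$, the quotient embeds into $\mathbb{R}$, and its order automorphisms are multiplications by positive reals.
\item[(O2)] Conjugation preserves $\ll$ and $\sim$. We have $a^g \sim a$ if, and only if, $g$ normalizes $\ov G_a$, in which case $g$ also normalizes $G_a$. In particular, $a^g \not\sim a$ implies $a \ll g$.
\item[(O3)] Roots are unique: $g^n = h^n$ with $n \ge 1$ implies $g = h$. A convex subgroup normalized by $g^2$ is normalized by $g$.
\item[(O4)] A non-empty product of non-trivial, pairwise inequivalent elements is non-trivial.
\end{itemize}
Homomorphisms of o-groups are understood to preserve $\le$. The o-groups in a variety form an elementary class, so we may use ultrapowers and compactness freely.

\section{Lattice-ordered groups}\label{sec:lgroups}

This section is devoted to the following theorem.

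\begin{theorem}\label{thm:main}
For a variety $\V$ of $\ell$-groups, the following are equivalent:
\begin{enumerate}
\item $\V$ admits deductive interpolation.
\item $\V$ admits right uniform deductive interpolation.
\item $\V$ is trivial or is the variety of abelian $\ell$-groups.
\end{enumerate}
\end{theorem}

Before turning to the proof, we derive two consequences.

\begin{corollary}
For a variety $\V$ of $\ell$-groups, the natural map $A * A' \to B * B'$ between $\V$-free products is injective for all $A \le B$ and $A' \le B'$ in $\V$ if, and only if, $\V$ is abelian.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:transfer} and Theorem~\ref{thm:main}. If $\V$ is abelian, then by~\cite{Pie72} we may amalgamate $A * A'$ with $B$ over $A$, and the result with $B'$ over $A'$. This gives an embedding of $A * A'$ that factors through $B * B'$.
\end{proof}

A residuated lattice with unit $\mathrm e$ is \emph{integrally closed} if it satisfies $x \backslash x \eq \mathrm e \eq x / x$. Cancellative residuated lattices, GBL-algebras, and GMV-algebras are of this kind. The $\ell$-groups are, up to term equivalence, the residuated lattices satisfying $x(x\backslash \mathrm e) \eq \mathrm e$.

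\begin{corollary}
A variety $\V$ of integrally closed residuated lattices that contains a non-abelian $\ell$-group does not admit deductive interpolation.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be the variety of $\ell$-groups in $\V$, and let $\gamma(x) = (x \backslash \mathrm e)\backslash \mathrm e$. By~\cite{GLM20}, $\gamma$ is a homomorphism from any integrally closed residuated lattice onto an $\ell$-group. Hence $\Sigma \models_{\mathcal U} \alpha \eq \beta$ implies $\Sigma \models_\V \gamma(\alpha) \eq \gamma(\beta)$. Since $\gamma$ is the identity on $\ell$-groups, an interpolant for the second consequence is an interpolant for the first. So if $\V$ admits deductive interpolation, then so does $\mathcal U$, and Theorem~\ref{thm:main} applies.
\end{proof}

In Theorem~\ref{thm:main}, (iii) $\Rightarrow$ (ii) is \cite[Example~3.7]{GMT17}, and (ii) $\Rightarrow$ (i) is trivial. \emph{For the rest of this section, $\V$ is a non-trivial variety of $\ell$-groups that admits deductive interpolation.} We prove in four steps that it is abelian:
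\begin{itemize}
\item[(I)] $\V$ is representable (Proposition~\ref{prop:rep}).
\item[(II)] No o-group in $\V$ contains a free group of rank two or $\Z \wr \Z$ (Proposition~\ref{prop:roots}).
\item[(III)] Conjugate elements of an o-group in $\V$ are equivalent (Proposition~\ref{prop:conj}).
\item[(IV)] $\V$ is abelian (Proposition~\ref{prop:abelian}).
\end{itemize}

\subsection{Representability}

\begin{proposition}\label{prop:rep}
Every member of $\V$ is representable.
\end{proposition}

\begin{proof}
Suppose not. Every element of an $\ell$-group is a quotient of positive elements, so conjugation by some $g \ge 1$ in some $G \in \V$ induces a non-trivial automorphism $\sigma$ of the Boolean algebra of polars of $G$.

\smallskip
\textbf{Claim.} For each $N$, there are $k \ge 2$ and a polar $U \ne 0$ such that $U \land \sigma^{1+kj}U = 0$ whenever $|j| \le N$.

\smallskip
\emph{Proof of Claim.} If an automorphism $\tau$ of a Boolean algebra moves $U$, then one of $U \land \neg\tau U$ and $U \land \neg \tau^{-1}U$ is non-zero, and each is disjoint from its image under $\tau$. So we may start with $U \ne 0$ disjoint from $\sigma U$. Suppose that $k \ge 2$ and $U$ is disjoint from $\sigma^i U$ for $1 \le i < k$. If $\sigma^k U = U$, we are done. Otherwise, shrink $U$ so that it is also disjoint from $\sigma^k U$, and continue. If $U$ becomes disjoint from $\sigma^iU$ for all $1 \le i \le 2N+1$, take $k = 2$. This proves the claim.

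\smallskip
Choose $1 < a \in U$, and put $b = a^g$ and $t = g^k$. Letting $N$ vary, we obtain by compactness $C \in \V$ with elements $a,b,g,t$ such that
\[
a > 1, \quad b = a^g, \quad 1 \le g \le t, \quad a^{t^j} \land b = 1 \ \text{ for all } j \in \Z.
\]
Let $A$ be the $\ell$-subgroup generated by $a,b,t$, and let $P$ be the polar of $\{a^{t^j} : j \in \Z\}$ in $A$. Then $b \in P$ and $a \in P^\perp$, so $a$, $b$, and $t$ all normalize $P$. The normalizer of $P$ is an $\ell$-subgroup, since for $x \ge 1$ and any $u$,
\[
1 \le x^{u \lor 1} \le x^u \lor x \quad\text{and}\quad 1 \le x^{(u \lor 1)^{-1}} \le x^{u^{-1}} \lor x.
\]
Hence $P$ and $P^\perp$ are normal in $A$, and we may regard $A$ as an $\ell$-subgroup of $B = A/P \times A/P^\perp$. Here $a$ lies in the first factor, $b$ lies in the second, and $t = t_2t_1$ with $t_i \ge 1$ in the $i$th factor.

We show that
\begin{equation}\label{eq:split}
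a^{|z| \land t} \land b \eq 1
\end{equation}
holds over $B$. Let $h \colon B \to D$ and $d \in D$. By the Riesz decomposition property, $|d| \land h(t) = u_2u_1$ with $1 \le u_i \le h(t_i)$. The element $u_2$ is disjoint from $h(a)$, so $h(a)^{u_2u_1} = h(a)^{u_1}$. This element belongs to $\{h(b)\}^\perp$, because $h(a)$ and $u_1$ do.

On the other hand, \eqref{eq:split} fails in $C$ at $z = g$. So it does not hold over $A$, contradicting Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{Amalgams up to infinitesimals}

The next lemma is our substitute for amalgamation.

\begin{lemma}\label{lem:approx}
Let $A \le B$ and $C$ be o-groups in $\V$, and let $f \colon A \to C$ be a homomorphism. Then there exist an o-group $D \in \V$, a homomorphism $h \colon B \to D$, a subgroup $C' \le D$ containing $h(A)$, and a surjective homomorphism $\pi \colon C' \to C$ such that $\pi \circ h|_A = f$.
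\end{lemma}

\begin{proof}
Introduce a constant for each element of $B$, and a further constant $c'$ for each $c \in C$. Consider the theory of o-groups in $\V$, together with the positive diagram of $B$ and all sentences $w(\ov a,\ov c') > 1$, where $w$ is a group word, $\ov a$ is in $A$, and $w(f\ov a,\ov c) > 1$ in $C$.

Given finitely many such words $w_1,\dots,w_k$, the equation
\[
\big(w_1(\ov a,\z) \land \dots \land w_k(\ov a,\z)\big) \lor 1 \eq 1
\]
does not hold over $A$. By Lemma~\ref{lem:transfer}, it fails in some algebra over $B$, and by Proposition~\ref{prop:rep}, it fails in a totally ordered quotient of that algebra. There all the $w_i$ are greater than $1$. So, by compactness, the theory has a model $D$, which comes with a homomorphism $h \colon B \to D$.

Let $C'$ be generated by $h(A)$ and the elements $c'$. If $w(h\ov a,\ov c') \le 1$ in $D$, then $w(f\ov a,\ov c) \le 1$ in $C$. Applying this to $w$ and $w^{-1}$ shows that $w(h\ov a,\ov c') \mapsto w(f\ov a,\ov c)$ is a well-defined homomorphism $\pi$.
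\end{proof}

We call an element of $C'$ a \emph{lift} of its image under $\pi$. Strict inequalities between elements of $C$ are inherited by their lifts. Hence so are the relations $\ll$ and $\sim$ between non-trivial elements, and $x \ll y$ whenever $x \in \ker \pi$ and $y \in C' \setminus \ker\pi$. The convex subgroup of $D$ generated by $\ker \pi$ is normalized by $C'$ and meets $C'$ in $\ker\pi$. It need not be normalized by $h(B)$.

\begin{proposition}\label{prop:roots}
No o-group in $\V$ has a subgroup that is, as a group, free of rank two or isomorphic to $\Z \wr \Z$.
\end{proposition}

\begin{proof}
Suppose that $K = \gen{s,a} \in \V$ is an o-group that is either free on $s,a$, or equal to $M \rtimes \gen{s}$ with $M$ free abelian on the elements $a^{s^i}$, $i \in \Z$. Put $t = s^2$, $b = a^s$, and $A = \gen{t,a,b}$.

A least element greater than $1$ would be central, so $K$ has none. Hence, in a suitable ultrapower $K^*$, the set $J$ of elements $x$ with $|x| < k$ for all $1 < k \in K$ is a non-trivial convex subgroup. It is normalized by $K$. Choose $1 \ne \eta \in J$. In the wreath product case, we may take $\eta$ in the ultrapower $M^*$ of $M$: if $\eta \notin M^*$, then $[\eta,a]$ is a non-trivial element of $J \cap M^*$.

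The assignment $t \mapsto t$, $a \mapsto a$, $b \mapsto b\eta$ extends to a group homomorphism $f \colon A \to K^*$. Indeed, in the first case, $A$ is free on $t,a,b$. In the second, $A = M \rtimes \gen{t}$, where $M$ is a free $\Z\gen{t}$-module on $a,b$, and $M^*$ is abelian and normal in $K^*$. Since $f(x) \in xJ$ for all $x \in A$, the map $f$ preserves the order.

Apply Lemma~\ref{lem:approx} with $B = K$ and $C = K^*$. Let $s'$ be a lift of $s$, and let $I$ be the convex subgroup of $D$ generated by $\ker\pi$. Since $h(s)^2 = h(t) \in C'$, the element $h(s)$ normalizes $I$, by (O3). In the o-group $N_D(I)/I$, the elements $h(s)$ and $s'$ have the same square, so they are equal. Therefore $h(b) = h(a)^{h(s)}$ and $h(a)^{s'}$ are congruent modulo $I$. Both lie in $C'$, and applying $\pi$ gives $b\eta = a^s = b$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:scalar}
In any o-group $G \in \V$, $a^g \sim a$ implies $[a,g] \ll a$.
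\end{lemma}

\begin{proof}
By (O1) and (O2), $g$ acts on $\ov G_a/G_a$ as multiplication by a real $\lambda > 0$. Suppose that $\lambda \ne 1$. In a non-principal ultrapower over $\mathbb N$ of $\ov G_a\gen{g}/G_a$, let $s$ be the class of the sequence $(g^n)_n$. The elements $a^{s^i}$ commute and are pairwise inequivalent. By (O4), $\gen{s,a} \cong \Z \wr \Z$, contradicting Proposition~\ref{prop:roots}.
\end{proof}

\subsection{Conjugation and archimedean classes}

We give two constructions of free subgroups. The first shows that an element fixing an equivalence class forces all smaller elements to fix it. The second uses this fact to show that no class is moved at all. Words in this subsection are reduced group words in two letters $x,y$, and we use the same symbol for a word and its value.

\begin{lemma}\label{lem:monotone}
In any o-group $B \in \V$, if $a^g \sim a$ and $|c| \le |g|$, then $a^c \sim a$.
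\end{lemma}

\begin{proof}
Suppose not. Passing to inverses where necessary, assume that $a,g > 1$ and $a^c \ll a$. By (O2), $a \ll c$, so $a \ll g$. Let $A = \gen{g,a,a^c}$. Its convex subgroup $A_a$ is normalized by the three generators, and contains $a^c$ and, by Lemma~\ref{lem:scalar}, $[a,g]$. So $A/A_a$ is the lexicographically ordered free abelian group on $g,a$. Consequently:
\begin{itemize}
\item[($*$)] For any commuting elements $g' \gg a' > 1$ of an o-group $L$, there is a homomorphism $f \colon A \to L$ with $f(g) = g'$, $f(a) = a'$, and $f(a^c) = 1$.
\end{itemize}

\textbf{Claim.} For every word $u_1 \cdots u_n$, there are an o-group $L \in \V$, values for $x,y$ in $L$, and $1 < a_0 \in L$ such that the elements $a_i = a_0^{u_1 \cdots u_i}$ satisfy $a_0 \gg a_1 \gg \dots \gg a_n$.

\smallskip
\emph{Proof of Claim.} The case $n = 0$ is trivial. Let $n \ge 1$, assume by symmetry that $u_n = x$, and choose $L$, $x$, $y$, $a_0$ for the word $u_1 \cdots u_{n-1}$. Replace $L$ by a non-principal ultrapower over $\mathbb N$, and let $g'$ be the class of $(a_{n-1}^m)_m$. Then $g'$ commutes with $a_{n-1}$, and $a_{n-1} \ll g' \ll a_i$ for all $i \le n-2$.

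Apply Lemma~\ref{lem:approx} to the homomorphism $f$ given by ($*$) for $g'$ and $a_{n-1}$. Replace $x,y,a_0$ by lifts, and recompute $a_1,\dots,a_{n-1}$ in $D$; these are lifts of the old $a_i$. Writing $d = h(c)$, we have
\[
a_0 \gg \dots \gg a_{n-1} \sim h(a), \qquad h(a)^d \in \ker\pi, \qquad |d| \le h(g) \ll a_i \ \ (i \le n-2).
\]
In particular, $a_i^{d^{\pm 1}} \sim a_i$ for $i \le n-2$.

Now change the value of $x$ to $dx$, and let $b_0 = a_0, b_1, \dots, b_n$ be the resulting sequence of conjugates. We check by induction that $b_i \sim a_i$ for $i < n$. If $u_i = y^{\pm 1}$, this is clear. If $u_i = x$, then $b_i \sim a_{i-1}^{dx} \sim a_{i-1}^x = a_i$. If $u_i = x^{-1}$, then $i \le n-2$, because the word is reduced, and $b_i \sim a_{i-1}^{x^{-1}d^{-1}} = a_i^{d^{-1}} \sim a_i$. Finally, $b_n \sim h(a)^{dx} \in \ker \pi$, so $b_n \ll a_{n-1} \sim b_{n-1}$. This proves the claim.

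\smallskip
In the situation of the claim, every non-empty subword of $u_1 \cdots u_n$ has a non-trivial value. Any finitely many words are subwords of a single reduced word. So, by compactness, some o-group in $\V$ contains a free group of rank two, contradicting Proposition~\ref{prop:roots}.
\end{proof}

\begin{proposition}\label{prop:conj}
In any o-group in $\V$, $a^t \sim a$ for all $a \ne 1$ and all $t$.
\end{proposition}

\begin{proof}
Suppose that $a^t \not\sim a$ in an o-group $C \in \V$. We may assume that $a,t > 1$, and $a \ll t$ by (O2). Let $E$ be a finite set of non-empty words that is closed under taking non-empty subwords. We show by induction on $|E|$ that there are a non-trivial o-group in $\V$ and values for $x,y$ that make every word in $E$ non-trivial. By compactness, this contradicts Proposition~\ref{prop:roots}.

The case $E = \emptyset$ is trivial. Otherwise, let $w = u_1 \cdots u_n$ be a longest word in $E$, and choose $L$, $x$, $y$ for $E_0 = E \setminus \{w\}$. We may assume that $w = 1$ in $L$ and that $u_1 = x^{\pm 1}$. Note that $w$ is not of the form $xw'x^{-1}$, since $w'$ would belong to $E_0$.

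Choose $1 < v \in L$ such that $v \le |e|^p$ for every $e \in E_0$ and every prefix $p$ of $e$, including the empty one. Apply Lemma~\ref{lem:approx} with $B = L$, $A = \gen{v}$, and $f(v) = t$. Evaluate the letters in $D$ by $h(x)$ and $h(y)$, and let $\eta$ be a lift of $a$. As $h(v)$ is a lift of $t$, we have $1 < \eta \ll h(v)$ and $\eta^{h(v)} \not\sim \eta$. The choice of $v$ and Lemma~\ref{lem:monotone} now give
\begin{equation}\label{eq:small}
p\eta p^{-1} \ll e \quad\text{and}\quad \eta^e \not\sim \eta \qquad (e \in E_0,\ p \text{ a prefix of } e).
\end{equation}

Change the value of $x$ to $\eta x$. For any word $e$, the new value is related to the old by
\begin{equation}\label{eq:fox}
e(\eta x,y) = \Big(\prod_p p\,\eta^{\pm 1}p^{-1}\Big)\, e(x,y),
\end{equation}
where each occurrence of $x$ in $e$ contributes the prefix ending just before it, each occurrence of $x^{-1}$ contributes the prefix ending with it, and prefixes have their old values. By \eqref{eq:small}, the words in $E_0$ remain non-trivial.

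For $e = w$, the product in \eqref{eq:fox} is non-empty. Its prefixes are distinct because $w$ is reduced. If $p$ and $pe'$ are two of them, then $e'$ is a proper subword of $w$, since $w$ is not of the form $xw'x^{-1}$. So $e' \in E_0$, and by \eqref{eq:small}, the corresponding factors are inequivalent. Hence $w(\eta x,y) \ne 1$, by (O4).
\end{proof}

\subsection{Commutativity}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:abelian}
$\V$ is abelian.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:conj} and Lemma~\ref{lem:scalar}, in each o-group in $\V$, all convex subgroups are normal, and $[a,g] \ll a$ for all $a \ne 1$ and all $g$. In Lemma~\ref{lem:approx}, we may therefore factor out the convex subgroup generated by $\ker \pi$, obtaining:
\begin{itemize}
\item[($\dagger$)] For o-groups $A \le B$ and $C$ in $\V$, every homomorphism $A \to C$ extends to a homomorphism from $B$ to an o-group $D \in \V$ containing $C$.
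\end{itemize}

Suppose that $\V$ is not abelian, and write $\gamma_i$ for the terms of the lower central series. If $\V$ were nilpotent of class $c \ge 2$, there would be o-groups $B,C \in \V$, an element $1 < d \in \gamma_c(B)$, and a non-central element $1 < u \in C$. Applying ($\dagger$) to $d \mapsto u$ would put $u$ in the central subgroup $\gamma_c(D)$. So $\V$ is not nilpotent.

Fix $n \ge 1$, and choose a finitely generated o-group $H \in \V$ with $\gamma_{2n+1}(H) \ne 1$. The left-normed commutators of weight $2n+1$ in the generators generate $\gamma_{2n+1}(H)$ as a normal subgroup. Let $d$ be one of largest absolute value. Then $\gamma_{2n+1}(H) \le \ov H_d$, and $\ov H_d/H_d$ is central in $K = H/H_d$. So $K$ is nilpotent of class exactly $2n+1$. The subgroup $M = \gamma_{n+1}(K)$ is finitely generated and abelian, and $[M,g_1,\dots,g_n] \ne 1$ for some $g_1,\dots,g_n \in K$.

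Let $W \in \V$ be the divisible hull of $M$. It is a finite-dimensional ordered rational vector space, on which we write maps on the right. Let $\Gamma$ be the set of automorphisms of $W$ that are induced by conjugation in some o-group in $\V$ containing $W$. By ($\dagger$), any two members of $\Gamma$ are induced in a common o-group, so $\Gamma$ is a group. By transport of structure, it is normalized by all order automorphisms of $W$. Applying ($\dagger$) to $M \le K$ and the inclusion $M \to W$, and using uniqueness of roots, we see that $\Gamma$ contains the linear extension of conjugation by any $g \in K$.

Let $0 = W_0 < \dots < W_m = W$ be the convex subgroups of $W$. Choose subspaces $V_i$ with $W_i = W_{i-1} \oplus V_i$, and let $e_i \colon W \to V_i$ be the corresponding projections. Each $\varphi \in \Gamma$ satisfies $W_i(\varphi - 1) \subseteq W_{i-1}$. So there is a largest $r$ such that $N_1 \cdots N_r \ne 0$ for some maps $N_j = \varphi_j - 1$ with $\varphi_j \in \Gamma$, and $r \ge n$. Choose indices $i_0 > \dots > i_r$ with
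\begin{equation}\label{eq:path}
e_{i_0}N_1e_{i_1}N_2 \cdots N_re_{i_r} \ne 0.
\end{equation}
For positive rationals $\tau_{j,i}$, the maps $\tau_j = \sum_i \tau_{j,i}e_i$ are order automorphisms of $W$. Hence $\varphi = \prod_{j=1}^r \tau_j^{-1}\varphi_j\tau_j$ belongs to $\Gamma$. By the maximality of $r$,
\[
(\varphi - 1)^r = \Big(\sum_j \tau_j^{-1}N_j\tau_j\Big)^r = \sum \Big(\prod_{l=1}^r \frac{\tau_{j_l,k_l}}{\tau_{j_l,k_{l-1}}}\Big)\, e_{k_0}N_{j_1}e_{k_1} \cdots N_{j_r}e_{k_r},
\]
where the last sum ranges over all $j_1,\dots,j_r$ and all $k_0 > \dots > k_r$.

Regard this as a Laurent polynomial in the $\tau_{j,i}$. A summand contributing to the monomial $\prod_j \tau_{j,i_j}/\tau_{j,i_{j-1}}$ must use each $j$, hence exactly once, and must satisfy $(k_{l-1},k_l) = (i_{j_l-1},i_{j_l})$ for all $l$. This forces $j_l = l$. So the coefficient of the monomial is \eqref{eq:path}, and $(\varphi-1)^r \ne 0$ for suitable $\tau_{j,i}$.

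Choose $a \in W$ with $a(\varphi-1)^r \ne 0$. As $\varphi - 1$ is nilpotent, the vectors $a,a\varphi,\dots,a\varphi^n$ are linearly independent. Thus, for each $n$, some o-group in $\V$ has elements $a,s$ such that $a,a^s,\dots,a^{s^n}$ form a basis of a free abelian subgroup. By compactness, some o-group in $\V$ contains $\Z \wr \Z$, contradicting Proposition~\ref{prop:roots}.
\end{proof}

\section{Solvable groups}\label{sec:groups}

We now turn to groups without an order. Solvable groups of finite exponent are locally finite, so in this section deductive interpolation and its right uniform version coincide, and it suffices to consider finite groups. We use Hall's theorems and the basic facts on coprime action without comment (see~\cite{Gor68}).

For a positive integer $n$ and a set of primes $\delta$, let $n_\delta$ be the $\delta$-part of $n$. Given a strict partial order $\prec$ on the prime divisors of $n$, let $\Sv(n,\prec)$ be the class of groups $G$ of exponent dividing $n$ such that:
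\begin{itemize}
\item for each down-set $\delta$, the $\delta$-elements of $G$ form a subgroup $O_\delta(G)$;
\item $O_\delta(G)/O_{\delta \setminus \{p\}}(G)$ is abelian whenever $\delta$ and $\delta\setminus\{p\}$ are down-sets.
\end{itemize}
Since the $\delta$-elements are the powers $x^{n/n_\delta}$, this class is a solvable variety. A finite group of exponent dividing $n$ belongs to it if, and only if, it has abelian Sylow subgroups and a normal Hall $\delta$-subgroup for each down-set $\delta$. For distinct primes $p,q$ dividing $n$, it contains $\Z_p \wr \Z_q$ exactly when $p \prec q$, so the variety determines the order.

\begin{theorem}\label{thm:groups}
For a solvable variety of groups $\V$ of finite exponent $n$, the following are equivalent:
\begin{enumerate}
\item $\V$ admits deductive interpolation.
\item $\V$ admits right uniform deductive interpolation.
\item $\V = \Sv(n,\prec)$ for some strict partial order $\prec$ on the prime divisors of $n$.
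\end{enumerate}
\end{theorem}

\begin{example}[The symmetric group $S_3$]
The variety generated by $S_3$ is $\Sv(6,\prec)$ with $3 \prec 2$, so it admits right uniform deductive interpolation. It does not have the amalgamation property. Indeed, embed $\Z_3^2 = \gen{a,b}$ into two copies of $S_3 \times \Z_3$, so that one involution inverts $a$ and fixes $b$, and another inverts $a$ and fixes $ab$. In an amalgam, their product would induce an automorphism of $\gen{a,b}$ of order $3$. This is impossible, as the $3$-elements of any member of the variety commute.
\end{example}

Both directions of Theorem~\ref{thm:groups} are proved by induction on the number of primes dividing $n$, the case $n = 1$ being trivial. We use the following notation. Let $p$ be minimal for $\prec$, and write $n = p^kn'$ with $p \nmid n'$. Put
\[
R = \Z/p^k\Z, \quad \sigma = \{q : p \prec q\}, \quad \V' = \Sv(n',\prec), \quad \W = \Sv(n_\sigma,\prec),
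\]
so that $\W$ consists of the $\sigma$-groups in $\V'$. By considering separately the down-sets that do and do not contain $p$, one sees that a finite group $G$ belongs to $\Sv(n,\prec)$ if, and only if:
\begin{itemize}
\item[($\ddagger$)] $G$ has a normal abelian Sylow $p$-subgroup $P$ of exponent dividing $p^k$, $G/P \in \V'$, and all $q$-elements with $q \notin \sigma$ centralize $P$.
\end{itemize}
In this case, let $\delta$ be the down-set of primes outside $\sigma \cup \{p\}$. Then $G$ is a subdirect product of $G/P \in \V'$ and $G/O_\delta(G) \cong P \rtimes Q$, where $Q \in \W$. Conversely, $M \rtimes Q \in \Sv(n,\prec)$ for every finite $Q \in \W$ and finite $RQ$-module $M$.

\subsection{Constructing extensions}

\begin{proposition}\label{prop:suff}
$\Sv(n,\prec)$ admits deductive interpolation.
\end{proposition}

\begin{proof}
We verify Lemma~\ref{lem:transfer}(iii). Let $A \le B$ and $C$ be finite groups in the variety, let $f \colon A \to C$ be a homomorphism, and suppose that $w(f\ov a,c_1,\dots,c_r) \ne 1$. We must refute $w(\ov a,\z) \eq 1$ over $B$. By the subdirect decomposition, we may assume that $C \in \V'$ or $C = M \rtimes Q$ as above. In the first case, apply the induction hypothesis to $A/O_p(A) \le B/O_p(B)$.

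In the second case, factor out $O_\delta(A)$ and $O_\delta(B)$. Then $X = P_X \rtimes H_X$ for $X \in \{A,B\}$, with $P_X = O_p(X)$ and $H_X \in \W$. We may choose the complements so that $H_A \le H_B$ and $f(H_A) \le Q$. Let $Q_X = H_X[z_1,\dots,z_r]$, computed in $\W$. By the induction hypothesis, $Q_A \le Q_B$. The retraction killing the $z_i$ shows that $Q_A \cap H_B = H_A$. Define
\[
G_X = \Big( (P_X \otimes_{RH_X} RQ_X) \oplus \bigoplus_{i=1}^r e_i RQ_X \Big) \rtimes Q_X,
\]
where the $e_i$ are free generators. Then $G_X \in \Sv(n,\prec)$ and $X \le G_X$. Distinct cosets of $H_A$ in $Q_A$ lie in distinct cosets of $H_B$, and $P_A \le P_B$, so $G_A \le G_B$.

Write $c_i = m_iq_i$ with $m_i \in M$ and $q_i \in Q$. The map $f$ extends to a homomorphism $G_A \to C$ with $z_i \mapsto q_i$ and $e_i \mapsto m_i$. Hence $w(\ov a,e_1z_1,\dots,e_rz_r) \ne 1$ in $G_A$, and therefore in $G_B$.
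\end{proof}

\subsection{Recovering the order}

Now let $\V$ be a solvable variety of exponent $n > 1$ that admits deductive interpolation. For a finite group $H \in \V$, call a finite $H$-module $M$ \emph{admissible} if $M \rtimes H \in \V$. Admissibility is preserved by submodules, quotients, finite direct sums, pulling back along homomorphisms in $\V$, and factoring out the kernel of the action. An abelian normal subgroup $M$ of a finite group $G \in \V$ is an admissible $G$-module, since $M \rtimes G$ embeds into $G \times G$.

\begin{lemma}\label{lem:sylow}
There is a prime $p$ dividing $n$ such that the $p$-elements of every $G \in \V$ form an abelian subgroup $O_p(G)$.
\end{lemma}

\begin{proof}
Let $i$ be largest such that the derived subgroup $B^{(i)}$ is non-trivial for some $B \in \V$, and choose $d \in B^{(i)}$ of prime order $p$. Write $n = p^kn'$ with $p \nmid n'$. The equation $[(d,1),(1,d)^z] \eq 1$ holds over $B \times B$. By Lemma~\ref{lem:transfer}, if $a,b$ are commuting elements of a group in $\V$ with $a^p = b^p = 1$, then $a$ commutes with all conjugates of $b$. This has two consequences. First, every element of order $p$ has an elementary abelian normal closure. Second, if $E$ is an elementary abelian $p$-group and $M$ is an admissible $\Fp E$-module, then $[M,E,E] = 0$.

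We claim that there is an $r$ such that
\begin{equation}\label{eq:nil}
M(h_1-1) \cdots (h_r-1) = 0
\end{equation}
for all admissible $\Fp H$-modules $M$ and all $p$-elements $h_j \in H$. We may assume that $H$ acts faithfully. A group acting faithfully and irreducibly in characteristic $p$ has no non-trivial normal $p$-subgroup; if it lies in $\V$, it therefore has no element of order $p$. So the $p$-elements of $H$ act trivially on the composition factors of $M$, and generate a $p$-group $P$. This group has a normal series $1 = P_0 \le \dots \le P_l = P$ with elementary abelian factors, where $l = k(i+1)$. If $P_j$ acts trivially on a $P$-section $N$ of $M$, then $P_{j+1}$ acts trivially on $N/[N,P_{j+1}]$ and on $[N,P_{j+1}]$. So $r = 2^l$ satisfies \eqref{eq:nil}.

Take $r$ least, and suppose that $r \ge 2$. In some $B = M \rtimes H \in \V$, there are $m \in M$ and $p$-elements $h_j \in H$ such that $d' = [m,h_1,\dots,h_{r-1}]$ has order $p$. In any finite group over $B$, the normal closure of the image of $m$ is an admissible module. So, by \eqref{eq:nil}, the equation $[d',z^{n'}] \eq 1$ holds over $B$. By Lemma~\ref{lem:transfer}, elements of order $p$ commute with all $p$-elements throughout $\V$, contradicting $[m,h_1] \ne 1$. Hence $r = 1$. Applying \eqref{eq:nil} to normal closures, we conclude that elements of order $p$ do commute with all $p$-elements.

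In particular, the solutions of $x^p = 1$ form a normal subgroup. By induction on the order, each finite group in $\V$ has a normal Sylow $p$-subgroup. Finally, suppose that $P \in \V$ is a minimal non-abelian finite $p$-group, generated by non-commuting elements $x,y$. Then $\gen{x^p,y}$ is a proper subgroup, so $x^p$ is central. In $(P \times \gen{x})/\gen{(x^p,x^p)}$, the image of $(x,x)$ has order $p$ and does not commute with the image of $(y,1)$, a contradiction.
\end{proof}

Fix such a prime $p$, and write $n = p^kn'$ with $p \nmid n'$. Let $\V'$ consist of the $p'$-groups in $\V$. For $B \in \V'$, an equation $w \eq 1$ holds over $B$ in $\V'$ if, and only if, $w^{p^k} \eq 1$ holds over $B$ in $\V$. So $\V'$ admits deductive interpolation, and by the induction hypothesis, $\V' = \Sv(n',\prec)$ for some order $\prec$.

Let $\sigma$ be the set of primes $q$ such that, for some $G \in \V$, a $q$-element acts non-trivially on $O_p(G)$. For $q \in \sigma$, passing to a faithful action shows that $[y,z^{n'}] \eq 1$ does not hold over a group $\gen{y}$ of order $q$. Lemma~\ref{lem:transfer} therefore gives:
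\begin{itemize}
\item[(A)] If $q \in \sigma$ and $y \in B \in \V$ has order $q$, then $y$ acts non-trivially on $O_p(D)$ for some group $D$ over $B$.
\end{itemize}
If $q \in \sigma$ and $q \prec q'$, apply (A) to an element of order $q$ in the normal closure of $\Z_{q'}$ in $\Z_q \wr \Z_{q'}$. This shows that $q' \in \sigma$. So we may extend $\prec$ by declaring $p \prec q$ for $q \in \sigma$. Then $\V \subseteq \Sv(n,\prec)$, by ($\ddagger$). In view of the subdirect decomposition, the next proposition gives the reverse inclusion and completes the proof of Theorem~\ref{thm:groups}.

\begin{proposition}
For every finite $Q \in \W$, all finite $RQ$-modules are admissible.
\end{proposition}

\begin{proof}
Let $\mu$ be the set of minimal elements of $\sigma$. The $\mu$-elements of any group in $\W$ form an abelian normal subgroup. Hence the $\mu$-elements of any $G \in \V$ induce commuting automorphisms of $O_p(G)$.

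\smallskip
\textbf{Claim.} A cyclic group $\gen{x}$ of order $n_\mu$ has an admissible module $N$ of exponent $p^k$ on which no element of prime order has a non-zero fixed point.

\smallskip
\emph{Proof of Claim.} Let $q \in \mu$. By (A), applied to a cyclic group of order $n$, some power $z^{n/q}$ in some $D \in \V$ acts non-trivially on $O_p(D)$, and hence on its elements of order $p$. So $[y,z^{n/q}] \eq 1$ does not hold over a group $\gen{y}$ of order $p$. Given $d$ of order $p^k$ in $B \in \V$, apply Lemma~\ref{lem:transfer} with $y = d^{p^{k-1}}$. We obtain a group over $B$ with an element $z_q$ such that $[d,z_q^{n/q}]$ again has order $p^k$.

Doing this for each $q \in \mu$ in turn yields a finite $G \in \V$ and elements $z_q \in G$ such that
\[
N = O_p(G)\prod_{q \in \mu}(z_q^{n/q}-1)
\]
has exponent $p^k$. By coprime action, $z_q^{n/q}$ has no non-zero fixed point on $N$. The automorphism $x$ of $N$ induced by the product of the $q$-elements $z_q^{n/n_{\{q\}}}$ is as required. This proves the claim.

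\smallskip
Let $F$ be an algebraic closure of $\Fp$. For a finite $H \in \W$, let $J(H) \subseteq FH$ be the common annihilator of the modules $F \otimes_{\Fp} p^{k-1}M$, where $M$ ranges over the admissible $RH$-modules. This ideal is obtained by extension of scalars from $J(H) \cap \Fp H$. An element $\alpha \in \Fp H$ belongs to $J(H)$ exactly when $(z^{n/p})^\alpha \eq 1$ holds over $H$. So Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:ideal}
J(B) \cap FA \subseteq J(A) \quad \text{for finite } A \le B \in \W.
\end{equation}
It suffices to prove that $J(Q) = 0$. For then the common annihilator in $RQ$ of the admissible modules meets $p^{k-1}RQ$ trivially, and so is zero. Thus $RQ$ embeds into an admissible module, and every finite $RQ$-module is admissible.

First, $J(A) = 0$ for every finite $\mu$-group $A \in \W$. Indeed, by the claim, $F \otimes p^{k-1}N$ contains a faithful character of $\gen{x}$, and every character of the abelian group $A$ is the pullback of this character along a homomorphism $A \to \gen{x}$.

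Now consider $Q$. For $q \in \mu$, let $\delta(q)$ be the down-set of primes in $\sigma$ that are not strictly above $q$, and put
\[
T_q = \mathbb{F}_q[Q/O_{\delta(q)}(Q)], \qquad T = \bigoplus_{q \in \mu} T_q, \qquad B = T \rtimes Q.
\]
The group $B$ is a subdirect product of $Q$ and the groups $T_q \rtimes Q/O_{\delta(q)}(Q)$. These lie in $\W$, by ($\ddagger$) for the minimal prime $q$ of $\sigma$, so $B \in \W$. The subgroup $A = T \times O_\mu(Q)$ is a normal $\mu$-subgroup of $B$. Hence $J(B) \cap FA = 0$, by \eqref{eq:ideal}.

Let $\lambda$ be a character of $T$ given on each $T_q$ by a non-trivial character of the coefficient of the identity. Its stabilizer in $Q$ is $\bigcap_{q} O_{\delta(q)}(Q) = O_\mu(Q)$. So, for any character $\chi$ of $O_\mu(Q)$, the character $\lambda\chi$ of $A$ has stabilizer $A$ in $B$. The corresponding primitive idempotent of $FA$ is not in $J(B)$. Hence, for some admissible $RB$-module $M$, the module $F \otimes p^{k-1}M$ contains an eigenvector for $A$ with character $\lambda\chi$. This vector generates a copy of $\mathrm{Ind}_A^B(\lambda\chi)$, whose restriction to $Q$ is $\mathrm{Ind}_{O_\mu(Q)}^Q(\chi)$. The direct sum of the latter modules over all $\chi$ is the regular module $FQ$. Therefore $J(Q) = 0$.
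\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:groups} does not cover all varieties of its signature. The varieties of all groups and of all abelian groups admit deductive interpolation, and we have not classified the examples that are non-solvable or of infinite exponent. In the locally finite case, solvability enters through Lemma~\ref{lem:sylow}, and it would be interesting to know whether that hypothesis can be dropped.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abe05} M.~Ab\'ert, Group laws and free subgroups in topological groups, Bull. London Math. Soc. 37 (2005) 525--534.

\bibitem{AF88} M.~Anderson, T.~Feil, Lattice-Ordered Groups: An Introduction, Reidel, 1988.

\bibitem{FS24} W.~Fussner, S.~Santschi, Amalgamation in semilinear residuated lattices, arXiv:2407.21613.

\bibitem{GZ02} S.~Ghilardi, M.~Zawadowski, Sheaves, Games, and Model Completions, Kluwer, 2002.

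\bibitem{GLM20} J.~Gil-F\'erez, F.~M.~Lauridsen, G.~Metcalfe, Integrally closed residuated lattices, Studia Logica 108 (2020) 1063--1086.

\bibitem{GLT15} J.~Gil-F\'erez, A.~Ledda, C.~Tsinakis, The failure of the amalgamation property for semilinear varieties of residuated lattices, Math. Slovaca 65 (2015) 817--828.

\bibitem{Gla99} A.~M.~W.~Glass, Partially Ordered Groups, World Scientific, 1999.

\bibitem{GSW84} A.~M.~W.~Glass, D.~Saracino, C.~Wood, Non-amalgamation of ordered groups, Math. Proc. Cambridge Philos. Soc. 95 (1984) 191--195.

\bibitem{GMT17} S.~J.~van Gool, G.~Metcalfe, C.~Tsinakis, Uniform interpolation and compact congruences, Ann. Pure Appl. Logic 168 (2017) 1927--1948; arXiv:1904.06091.

\bibitem{Gor68} D.~Gorenstein, Finite Groups, Harper \& Row, 1968.

\bibitem{Mak77} L.~L.~Maksimova, Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras, Algebra i Logika 16 (1977) 643--681.

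\bibitem{Met25} G.~Metcalfe, Interpolation and amalgamation, arXiv:2512.00924.

\bibitem{MMT14} G.~Metcalfe, F.~Montagna, C.~Tsinakis, Amalgamation and interpolation in ordered algebras, J. Algebra 402 (2014) 21--82.

\bibitem{Pie72} K.~R.~Pierce, Amalgamations of lattice ordered groups, Trans. Amer. Math. Soc. 172 (1972) 249--260.

\bibitem{Pit92} A.~M.~Pitts, On an interpretation of second order quantification in first order intuitionistic propositional logic, J. Symbolic Logic 57 (1992) 33--52.

\bibitem{PT89} W.~B.~Powell, C.~Tsinakis, The failure of the amalgamation property for varieties of representable $\ell$-groups, Math. Proc. Cambridge Philos. Soc. 106 (1989) 439--443.

\bibitem{Shm69} A.~L.~Shmel'kin, On free products of groups, Mat. Sb. 79 (1969) 616--620.

\end{thebibliography}

\end{document}
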